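\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}^3}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\Ceff}{\mathsf{C}^{\mathrm{eff}}}
\newcommand{\Clam}{\mathsf{C}^{\mathrm{lam}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\tilde\varepsilon}
\newcommand{\tsi}{\tilde\sigma}
\newcommand{\nS}{\nabla^{\mathrm{s}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}

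\title{Numerical analysis of composite voxels for FFT-based homogenization:
from first order to spectral accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a grid of $N^3$ voxels, the standard FFT-based homogenization schemes give effective coefficients with an error $O(N^{-1})$, and laminate composite voxels are the usual remedy. We determine what this remedy achieves in three-dimensional linear elasticity and how to go beyond it. With the usual volume fractions, neither the Moulinec--Suquet scheme nor Willot's scheme is better than first order, even for flat interfaces. If the volume fractions are computed with a band-limited kernel, the unchanged Moulinec--Suquet scheme converges at the rate $N^{-2}$ for smooth curved interfaces. A finite-stencil correction near the interface gives any prescribed order. For analytic interfaces, a low-rank correction gives the rate $\exp(-c\sqrt N)$, both for the effective coefficients and for the strain in the maximum norm. All these schemes use the original Green operator, and their contraction factor does not depend on $N$.
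\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

The stiffness $\tC(x)$ of a composite jumps across the interfaces between its constituents. Computational homogenization replaces it by a constant effective tensor \cite{Milton}. On a regular grid, the accuracy of this tensor is limited by the way the grid represents the jumps. This article is about removing that limitation for FFT-based schemes.

Let $Y=(0,1)^3$ be the periodic cell. Sets and functions on $Y$ are extended periodically to $\R^3$, and $\av{f}$ is the mean of $f$ over $Y$. We write $\Sym$ for the symmetric $3\times3$ matrices, ``$:$'' for their inner product, and $\nS$ for the symmetric gradient. For a load $E\in\Sym$, the cell problem asks for $u\in H^1_\#(Y;\R^3)$ with $\av{u}=0$ such that
\begin{equation}\label{eq:cell}
\ep=E+\nS u,\qquad \sigma=\tC\ep,\qquad
\av{\nS v:\sigma}=0\quad\forall v\in H^1_\#(Y;\R^3).
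\end{equation}
The effective tensor is defined by $\Ceff E=\av{\sigma}$.

We turn to the discretization. Let $h=1/N$. The \emph{nodes} are the voxel centers $h(I+(\frac12,\frac12,\frac12))$ with $I\in\{0,\dots,N-1\}^3$. The mean over the nodes is $\av{f}_N$, and $\|f\|_N^2=\av{|f|^2}_N$. Let $S_N$ be the space of real trigonometric polynomials with frequencies in $\cF_N=\{\xi\in\Z^3:|\xi|_\infty<N/2\}$. We often use that
\begin{equation}\label{eq:quad}
\av{fg}_N=\av{fg}\qquad\text{for }f,g\in S_N .
\end{equation}
For $\kappa\in\R^3\setminus\{0\}$, let $P_\kappa$ be the orthogonal projection of $\Sym$ onto $\{\kappa\otimes a+a\otimes\kappa:a\in\R^3\}$. Let $\Pi_N$ be the discrete Fourier multiplier with symbol $P_{\kappa[\xi]}$ on $\cF_N\setminus\{0\}$ and symbol $0$ at all other frequencies, where
\[
\kappa[\xi]=\xi\quad\text{(Moulinec--Suquet \cite{MS})},\qquad
\kappa[\xi]=\big(\tan(\pi\xi_j/N)\big)_{j=1}^3\quad\text{(Willot \cite{Willot})}.
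\]
Then $\Pi_N$ is an orthogonal projection, and $\lambda^{-1}\Pi_N$ is the discrete Green operator of the reference medium $\lambda\,\mathrm{Id}$. We denote the range of $\Pi_N$ by $\cE_N$. For the Moulinec--Suquet scheme, $\cE_N$ consists of the nodal values of $\nS v$ with $v\in S_N^3$.

A \emph{discrete law} is a linear map $\cC_N$ from nodal strains to nodal stresses. The discrete cell problem and the discrete effective tensor are given by
\begin{equation}\label{eq:disc}
\ep_N\in E+\cE_N,\qquad \Pi_N\cC_N\ep_N=0,\qquad
\Ceff_NE=\av{\cC_N\ep_N}_N .
\end{equation}
This is the discrete Lippmann--Schwinger equation, and it is solved by Algorithm~\ref{alg}. There, $\Lambda'$ and $\Lambda''$ are the bounds in Assumption B below.

\begin{algorithm}
\caption{The basic scheme for a discrete law $\cC_N$}\label{alg}
\begin{algorithmic}[1]
\STATE Put $\lambda=(\Lambda'+\Lambda'')/2$ and $\ep_N=E$
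\REPEAT
\STATE Form the polarization $\cC_N\ep_N-\lambda\ep_N$ at the nodes
\STATE Update $\ep_N\leftarrow E-\lambda^{-1}\Pi_N(\cC_N\ep_N-\lambda\ep_N)$ by an FFT and an inverse FFT
\UNTIL{the update is below the tolerance}
\RETURN $\ep_N$ and $\av{\cC_N\ep_N}_N$
\end{algorithmic}
\end{algorithm}

In the original schemes, each voxel receives the stiffness of one phase. Convergence of the Moulinec--Suquet scheme was proved in \cite{Schneider15}. Ye and Chung \cite{YC} then read nodal values as local averages $G_N*f$, where $G_N$ is the normalized indicator of a voxel, and they introduced an operator $\cQ_N$ that undoes this average. The scheme becomes a perturbed variational problem that is meaningful for discontinuous fields. They proved convergence of both schemes above. For trilinear finite elements, they obtained the rate $N^{-1/2}$ for the strain and $N^{-1}$ for the effective coefficients. Schneider \cite{Schneider23} proved the same rates for the Moulinec--Suquet scheme.

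\emph{Composite voxels} \cite{GO,KMS,LS} aim to do better by giving a cut voxel the stiffness of a laminate with the same volume fraction and normal. The same rule is used in seismic modeling \cite{Backus,Muir} and in photonics. In the latter field, a formal perturbation argument and experiments suggest second order \cite{KFJ}, while first order has been observed for finite differences \cite{WC}. In micromechanics, composite voxels reduce the error, but the local fields are reported to keep their old rate \cite{LS,GS}. To our knowledge, their order for the effective coefficients has not been established.

The rate $N^{-2}$ is attained in experiments by the X-FFT solver of Gehrig and Schneider \cite{GS}, which adds enriched unknowns. Its resolution-independent conditioning is observed there, but not proved, for three-dimensional elasticity. Mapped grids are another option, with iteration counts that can grow with $N$; see the survey in \cite{GBS}. Unfitted finite elements reach high order with other solvers \cite{Lehrenfeld}. We know of no proof of a rate better than $N^{-1}$ for an iteration such as Algorithm~\ref{alg} with curved interfaces. We therefore ask which order composite voxels have, and how much accuracy this iteration can deliver.

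We start from the averaging viewpoint of \cite{YC} and leave the kernel free. If the kernel is band-limited, the averaged exact strain is \emph{exactly} compatible on the grid, and the averaged exact stress is \emph{exactly} in discrete equilibrium. The only remaining error is in the constitutive law, and it can be designed away.

Several ingredients have precedents. Low-pass filtering of coefficients is used in seismic modeling \cite{Backus,Koene}, and in scattering problems where the jump is in the zeroth-order term \cite{BP}. Local polynomial corrections are the principle of the immersed interface method \cite{LL}. The reconstruction in Section~\ref{sec:spec} is a form of generalized sampling, where the scaling of the degree like $\sqrt N$ is known \cite{HG,AH}.

\paragraph{Assumption A} The cell consists of two nonempty open phases $D_0,D_1$ and their common boundary $\Sigma$, a compact embedded $C^1$ surface in the torus. The indicator of $D_l$ is $\chi_l$, and $\tC=\chi_0\Lambda_0+\chi_1\Lambda_1$.

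\paragraph{Assumption B} The tensors $\Lambda_0,\Lambda_1$ are constant, possibly anisotropic, symmetric operators on $\Sym$. Their eigenvalues lie in $[\Lambda',\Lambda'']$, where $0<\Lambda'\le\Lambda''<\infty$.

\paragraph{Assumption C (of order $s$)} Write $s=k+\beta$ with an integer $k\ge0$ and $0<\beta\le1$. For every $E$, the restriction of $u$ to $D_l$ extends to a periodic function $u^l\in C^{k+1,\beta}(\R^3)$. We put $\ep^l=E+\nS u^l$.

\medskip
Assumption C holds for some $s>0$ if $\Sigma$ is $C^{1,\alpha}$ \cite{LN}. It holds for every $s$ if $\Sigma$ is $C^\infty$. If $\Sigma$ is analytic, then $u|_{D_l}$ extends analytically to a neighborhood of $\overline{D_l}$. The last two facts are the classical regularity theorems for elliptic transmission problems \cite{CDN}.

We take the geometry as known, through the Fourier coefficients of $\chi_1$ and the nearest points and normals of $\Sigma$. Some information below the voxel scale is necessary, since a binary image locates a flat interface only up to $O(h)$. Voids and triple junctions are not treated.

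Loads are normalized by $|E|\le1$. Positive constants $c,C$ may depend on the material, the kernel and $s$, but never on $N$ or on the node. Further dependence is shown by subscripts.

The results are arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:low} shows that classical composite voxels are only first-order accurate. For Willot's scheme, no choice of the averaging kernel helps.
\item Section~\ref{sec:band} proves the rate $N^{-2}$ for the Moulinec--Suquet scheme with band-limited composite voxels. The law is still one symmetric tensor per voxel, with the original bounds.
\item Section~\ref{sec:local} proves the rate $N^{-k-2}$, for any fixed $k$, after a finite-stencil correction near a smooth interface.
\item Section~\ref{sec:spec} proves the rate $\exp(-c\sqrt N)$ for analytic interfaces after a low-rank correction.
\end{enumerate}

\section{Convergence rates of classical composite voxels}\label{sec:low}

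Let $\theta\in[0,1]$, let $n$ be a unit vector, and put $\Delta=\Lambda_1-\Lambda_0$. Let $\mathsf G$ be the inverse of $P_n(\theta\Lambda_0+(1-\theta)\Lambda_1)P_n$ on the range of $P_n$, extended by zero on its orthogonal complement. The stiffness of a simple laminate \cite{Milton} is
\[
\Clam(\theta,n)=(1-\theta)\Lambda_0+\theta\Lambda_1-\theta(1-\theta)\,\Delta\,\mathsf G\,\Delta .
\]

\begin{definition}\label{def:cv}
A \emph{kernel} is a function $K\ge0$ on $\R^3$ with $\int K=1$, and $K_h=h^{-3}K(\cdot/h)$. For a node $x$, let $p=p(x)$ be a nearest point of $\Sigma$, and let $n=n(x)$ be the unit normal at $p$ pointing into $D_1$. The composite voxels with kernel $K$ are
\[
\tC_N(x)=\Clam(\theta_N(x),n(x)),\qquad \theta_N=K_h*\chi_1 .
\]
\end{definition}

The classical choice is the indicator of $[-\frac12,\frac12]^3$, for which $K_h=G_N$. We first record some standard facts. Norms of operators on nodal fields refer to $\|\cdot\|_N$.

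\begin{proposition}\label{prop:lam}
Under Assumptions A and B, the following statements hold.
\begin{enumerate}
\item[(i)] If $F_1-F_0$ lies in the range of $P_n$ and $P_n(\Lambda_1F_1-\Lambda_0F_0)=0$, then
\[
\Clam(\theta,n)\big((1-\theta)F_0+\theta F_1\big)=(1-\theta)\Lambda_0F_0+\theta\Lambda_1F_1 .
\]
\item[(ii)] $\Clam(\theta,n)$ is symmetric, its eigenvalues lie in $[\Lambda',\Lambda'']$, and $|\Clam(\theta,n)-\Lambda_l|\le C|\theta-l|$ for $l=0,1$.
\item[(iii)] If $\cC_N=\tC_N-R_N$ with $\|R_N\|\le\Lambda'/2$, then \eqref{eq:disc} has a unique solution. Algorithm~\ref{alg} converges to it with contraction factor at most $\Lambda''/(\Lambda'+\Lambda'')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F_0=F-\theta W$ and $F_1=F+(1-\theta)W$. The two conditions in (i) are equivalent to $W=-\mathsf G\Delta F$. The right-hand side in (i) is $((1-\theta)\Lambda_0+\theta\Lambda_1)F+\theta(1-\theta)\Delta W$, which equals $\Clam F$.

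Every $F$ arises from such a pair. Since $W:(\Lambda_1F_1-\Lambda_0F_0)=0$, we get
\[
F:\Clam F=(1-\theta)F_0:\Lambda_0F_0+\theta F_1:\Lambda_1F_1\ge\Lambda'|F|^2 .
\]
The rest of (ii) follows because $\mathsf G$ is symmetric and $0\le\mathsf G\le1/\Lambda'$.

For (iii), note that $\|\cC_N-\lambda\|\le(\Lambda''-\Lambda')/2+\Lambda'/2=\Lambda''/2$. The fixed points of the iteration are exactly the solutions of \eqref{eq:disc}.
\end{proof}

The lower bound comes from an oblique laminate. Put $\nu=(1,2,0)$ and $\tau=(2,-1,0)/\sqrt5$, and take
\begin{equation}\label{eq:ex}
D_1=\{x:\ \nu\cdot x\in(0,\tfrac12)+\Z\},\qquad
\Lambda_l=\lambda_l\,\mathrm{Id},\quad\lambda_0\ne\lambda_1,\qquad E=\tau\otimes\tau .
\end{equation}

\begin{theorem}\label{thm:low}
Consider \eqref{eq:ex} with $\cC_N=\tC_N$, in either of the following cases:
\begin{enumerate}
\item[(a)] Willot's scheme with an arbitrary kernel;
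\item[(b)] the Moulinec--Suquet scheme with a kernel such that $\int e^{a|z|}K(z)\dd z<\infty$ for some $a>0$, for instance a compactly supported or Gaussian kernel.
\end{enumerate}
Then $E:(\Ceff-\Ceff_N)E\ge cN^{-1}$ for all large even $N$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a projection.} Since $E\nu=0$, the field $\tC E$ is divergence-free. Hence $\ep=E$ and $E:\Ceff E=(\lambda_0+\lambda_1)/2$. Also $P_\nu E=0$, so
\[
\tC_NE=\big(\lambda_0+(\lambda_1-\lambda_0)\theta_N\big)E .
\]
The shift by $(\frac12,0,0)$ preserves the nodes and exchanges the phases. Thus $\av{\theta_N}_N=\frac12$, and $\av{E:\tC_NE}_N=E:\Ceff E$.

Put $e=E-\ep_N\in\cE_N$. As $\tC_N\ep_N$ is orthogonal to $\cE_N$, we have $\av{E:\tC_NE}_N=E:\Ceff_NE+\av{e:\tC_Ne}_N$ and $\Pi_N\tC_Ne=\Pi_N\tC_NE$. Therefore
\begin{equation}\label{eq:gap}
E:(\Ceff-\Ceff_N)E=\av{e:\tC_Ne}_N\ge\frac{\|\tC_Ne\|_N^2}{\Lambda''}
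\ge\frac{(\lambda_1-\lambda_0)^2}{\Lambda''}\|\Pi_N(\theta_NE)\|_N^2 .
\end{equation}

\emph{Step 2: the Fourier coefficients of $\theta_N$.} Let $b$ be the indicator of $\{0,\dots,N/2-1\}+N\Z$. Let $a_j$ be the integral of $K$ over $\{z:\lceil\nu\cdot z-\frac32\rceil=j\}$. The node $x$ with index $I$ satisfies $\nu\cdot x=h(\nu\cdot I+\frac32)$, so
\[
\theta_N(x)=\sum_{j\in\Z}a_j\,b(\nu\cdot I-j).
\]
Put $A(\vartheta)=\sum_ja_je^{-2\pi\iu j\vartheta}$. For odd $m$, the discrete Fourier coefficient of $\theta_N$ at the frequency $\xi\equiv m\nu\pmod N$ has modulus
\[
\frac{2\,|A(m/N)|}{N\,|1-e^{-2\pi\iu m/N}|}\ge\frac{|A(m/N)|}{N}.
\]
The function $A$ is continuous with $A(0)=1$. In case (b) it is real analytic.

\emph{Step 3: these frequencies have the wrong direction.} Testing with $\kappa\otimes\kappa$ gives $|P_\kappa E|\ge g:=(\tau\cdot\kappa)^2/|\kappa|^2$. Let $\vartheta=m/N$.

In case (a), take $0<\vartheta<\frac14$. Then $\kappa=(\tan\pi\vartheta,\tan2\pi\vartheta,0)$. So $g$ is a continuous function of $\vartheta$, and it is positive because $\tan2\pi\vartheta>2\tan\pi\vartheta$.

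In case (b), take $\frac14<\vartheta<\frac12$. Then $\kappa=(m,2m-N,0)$, so $(\tau\cdot\kappa)^2=N^2/5$ and $g\ge\frac25$. By analyticity, $A$ does not vanish identically on this interval.

In both cases there is a fixed interval of values of $\vartheta$ on which $|A|g\ge c$. It contains $m/N$ for at least $cN$ odd integers $m$. Parseval's identity gives $\|\Pi_N(\theta_NE)\|_N^2\ge cN^{-1}$, and \eqref{eq:gap} concludes the proof.
\end{proof}

\section{Convergence rates of band-limited composite voxels}\label{sec:band}

The obstruction in case (b) is aliasing, and it can be removed. From now on we use the Moulinec--Suquet scheme and a \emph{band-limited} kernel. This means that $K$ is a Schwartz function whose Fourier transform is supported in $(-\frac12,\frac12)^3$. An example is $K=|\varphi|^2$ with $\widehat\varphi\in C_c^\infty((-\frac14,\frac14)^3)$ and $\|\varphi\|_{L^2}=1$. Then $K_h*f\in S_N$ for every real $f\in L^1(Y)$. In particular, one inverse FFT yields $\theta_N$ from the Fourier coefficients of $\chi_1$.

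We write $\tep=K_h*\ep$ and $\tsi=K_h*\sigma$. For a field $v$, the defect of the voxel law at a node $x$ is
\[
r_N[v](x)=\tC_N(x)(K_h*v)(x)-K_h*(\tC v)(x)
=\int_{\R^3}K_h(x-y)\big(\tC_N(x)-\tC(y)\big)v(y)\dd y .
\]
The following a priori estimate serves all three remaining sections.

\begin{lemma}\label{lem:pri}
Let $\cC_N=\tC_N-R_N$ with $\|R_N\|\le\Lambda'/2$. Put $e=\ep_N-\tep$ and $\rho=r_N[\ep]-R_N\tep$. Then
\begin{equation}\label{eq:pri}
\|e\|_N\le\frac{2}{\Lambda'}\|\rho\|_N,\qquad
(\Ceff_N-\Ceff)E=\av{\cC_Ne+\rho}_N .
\end{equation}
If $\ep'$ is the exact strain for a second load $E'$, then
\begin{equation}\label{eq:dual}
E':(\Ceff_N-\Ceff)E=\av{\tep':\rho}_N+\av{r_N[\ep']:e}_N-\av{\tep':R_Ne}_N .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tep=E+\nS(K_h*u)\in E+\cE_N$, so $e\in\cE_N$. The field $\tsi$ has components in $S_N$, is divergence-free, and has mean $\Ceff E$. By \eqref{eq:quad}, it is orthogonal to $\cE_N$ and $\av{\tsi}_N=\Ceff E$. Since $\rho=\cC_N\tep-\tsi$, the field
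\[
\cC_N\ep_N-\tsi=\cC_Ne+\rho
\]
is orthogonal to $\cE_N$ and has nodal mean $(\Ceff_N-\Ceff)E$. Testing it with $e$ gives $\frac{\Lambda'}2\|e\|_N^2\le\|\rho\|_N\|e\|_N$. This proves \eqref{eq:pri}.

Testing it with $\tep'\in E'+\cE_N$ gives the left-hand side of \eqref{eq:dual}. Finally, $\tC_N$ is symmetric and $\tsi'$ is orthogonal to $e$, so $\av{\tep':\tC_Ne}_N=\av{r_N[\ep']:e}_N$.
\end{proof}

Let $t(x)$ be the distance from $x$ to $\Sigma$, and let $\omega=(1+t/h)^{-1}$. For a pair $g=(g^0,g^1)$ of continuous $\Sym$-valued functions of polynomial growth, define
\[
M_x[g]=\sum_{l=0,1}\int_{D_l}K_h(x-y)\big(\tC_N(x)-\Lambda_l\big)\big(g^l(y)-g^l(p)\big)\dd y,\qquad p=p(x).
\]

\begin{lemma}\label{lem:ker}
We have $\av{\omega^2}_N\le Ch$. For every node $x$ and all $a,m\ge0$,
\begin{equation}\label{eq:mom}
\int_{\R^3}K_h(x-y)\,|\tC_N(x)-\tC(y)|\,|y-p|^a\dd y\le C_{a,m}\,h^a\omega(x)^m .
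\end{equation}
Under Assumption C, we also have $r_N[\ep](x)=M_x[(\ep^0,\ep^1)]$.
\end{lemma}

\begin{proof}
The layer $\{t<\delta\}$ has volume at most $C\delta$ in $Y$. Hence at most $C2^jN^2$ nodes satisfy $2^j\le1+t/h<2^{j+1}$. Summing over $j\ge0$ proves the first claim.

Next, $|y-p|\le h\omega^{-1}(1+|x-y|/h)$. This proves \eqref{eq:mom} if $x\in\Sigma$, so let $x\in D_l$. The other phase lies in $\{y:|y-x|\ge t(x)\}$. Since $K$ decays rapidly,
\[
\int_{D_{1-l}}K_h(x-y)(1+|x-y|/h)^a\dd y\le C_{a,m}\,\omega^{m+a}.
\]
This bounds the part of \eqref{eq:mom} over $D_{1-l}$. It also gives $|\theta_N(x)-l|\le C_{a,m}\omega^{m+a}$. By Proposition~\ref{prop:lam}(ii), the same bound holds for $|\tC_N(x)-\Lambda_l|$, which handles the part over $D_l$.

Finally, displacement and traction are continuous across $\Sigma$. So $F_l=\ep^l(p)$ satisfy the hypotheses of Proposition~\ref{prop:lam}(i) with $n=n(x)$. Therefore
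\[
r_N[\ep](x)-M_x[(\ep^0,\ep^1)]
=(1-\theta_N(x))(\tC_N(x)-\Lambda_0)F_0+\theta_N(x)(\tC_N(x)-\Lambda_1)F_1=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:two}
Let Assumptions A--C hold with $0<s\le1$, and let $\cC_N=\tC_N$. Then
\[
\|\ep_N-K_h*\ep\|_N\le CN^{-s-1/2},\qquad |\Ceff_N-\Ceff|\le CN^{-s-1}.
\]
For a smooth interface, the two rates are $N^{-3/2}$ and $N^{-2}$.
\end{theorem}

\begin{proof}
We have $|\ep^l(y)-\ep^l(p)|\le C|y-p|^s$, so Lemma~\ref{lem:ker} gives $|r_N[\ep]|\le Ch^s\omega^2$ for every load. Thus
\[
\av{|r_N[\ep]|}_N\le Ch^{s+1},\qquad\|r_N[\ep]\|_N\le Ch^{s+1/2}.
\]
Apply Lemma~\ref{lem:pri} with $R_N=0$. The first claim follows from \eqref{eq:pri}. Since $\tep'$ is bounded, \eqref{eq:dual} is at most $C(h^{s+1}+h^{2s+1})$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:pri} also applies when $\tC_N$ is replaced by the classical composite voxels and $K$ is kept in the definition of $r_N$. The two laws differ by $O(\omega^2)$, so the defect is $O(\omega^2)$ and the effective error is $O(N^{-1})$. Together with Theorem~\ref{thm:low}, this shows that the order of classical composite voxels in the Moulinec--Suquet scheme is exactly one.
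\end{remark}

\section{Convergence rates of the locally corrected scheme}\label{sec:local}

Let Assumption C hold with $s=k+\beta$ and $k\ge1$. We estimate the defect $M_x[(\ep^0,\ep^1)]$ from nearby nodal values and subtract it. The laminate law has already removed the constant part of the defect. For this reason, a stencil with a large but fixed stride gives a correction of small norm.

Let $\mathbb Q_k$ be the space of $\Sym$-valued polynomials of degree at most $k$ in each variable. Let $x$ be a node and $\mu\ge1$ an integer such that $t(x)\le H:=\mu h$. Choose $b\in\Z^3$ with $|b-(2k+4)n(x)|\le1$, and define two sets of nodes,
\[
X_l=x+H\big((2l-1)b+\{0,\dots,k\}^3\big),\qquad l=0,1 .
\]
Every $y\in X_l$ satisfies $(2l-1)(y-p)\cdot n\ge2H$ and $|y-p|\le(4k+6)H$. Since $\Sigma$ is compact and $C^1$, there is $H_0>0$ such that
\begin{equation}\label{eq:ball}
B(y,H)\subset D_l\qquad\text{whenever }y\in X_l\text{ and }H\le H_0 .
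\end{equation}
For $q=(q^0,q^1)\in\mathbb Q_k^2$, let $\|q\|$ be the largest modulus of a coefficient of the polynomials $z\mapsto q^l(p+Hz)$.

\begin{proposition}\label{prop:fit}
There is $\mu_*$ with the following property. If $\mu\ge\mu_*$ and $H\le H_0$, then for all data $f$ on $X=X_0\cup X_1$ there is a unique $q\in\mathbb Q_k^2$ such that
\[
K_h*(\chi_0q^0+\chi_1q^1)=f\quad\text{on }X .
\]
It satisfies $\|q\|\le C\max_X|f|$, with $C$ independent of $\mu$.
\end{proposition}

\begin{proof}
The set $(X_l-p)/H$ is a bounded translate of $\{0,\dots,k\}^3$. Tensor-product interpolation therefore gives $\|q\|\le C\max_l\max_{X_l}|q^l|$.

Let $y\in X_l$, $y'\in\R^3$ and $w=|y'-y|/H$. Using \eqref{eq:ball} for $w<1$ and polynomial growth for $w\ge1$, we get
\[
|(\chi_0q^0+\chi_1q^1)(y')-q^l(y)|\le C\|q\|(w+w^{3k}).
\]
Integration against $K_h(y-y')$ yields
\[
|K_h*(\chi_0q^0+\chi_1q^1)(y)-q^l(y)|\le C\|q\|/\mu .
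\]
Hence any solution satisfies $\|q\|\le C\max_X|f|+C\|q\|/\mu$. For large $\mu$ the last term is absorbed. This proves the bound and uniqueness. The linear system is square, so a solution exists.
\end{proof}

\begin{definition}\label{def:loc}
Fix an integer $\mu_0\ge\mu_*$, and let $N$ be so large that $\max\{\mu_0h,\sqrt h+h\}\le H_0$. For a node with $t(x)\le\sqrt h$, take the stride $\mu(x)=\max\{\mu_0,\lceil t(x)/h\rceil\}$, and let $q_x[f]$ be the pair given by Proposition~\ref{prop:fit}. The local correction is
\[
R_Nf(x)=M_x[q_x[f]]\quad\text{if }t(x)\le\sqrt h,\qquad R_Nf(x)=0\quad\text{otherwise}.
\]
\end{definition}

\begin{lemma}\label{lem:loc}
There is $C_1$, independent of $\mu_0$, such that
\[
\|\omega^{-1}R_Nf\|_N\le C_1\mu_0^{-1/2}\|f\|_N .
\]
Moreover, $\rho=r_N[\ep]-R_N\tep$ satisfies $|\rho|\le C_{\mu_0}h^s\omega^2$ at every node.
\end{lemma}

\begin{proof}
For $q\in\mathbb Q_k^2$ and $w=|y-p|/H$, we have $|q^l(y)-q^l(p)|\le C\|q\|(w+w^{3k})$. So \eqref{eq:mom} gives
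\begin{equation}\label{eq:Mq}
|M_x[q]|\le C_m\,\mu^{-1}\omega(x)^m\|q\| .
\end{equation}
With $m=1$ and Proposition~\ref{prop:fit}, it follows that
\[
|\omega^{-1}R_Nf(x)|^2\le C\mu(x)^{-2}\sum_{j\in\Z^3,\ |j|\le4k+5}|f(x+\mu(x)hj)|^2 .
\]
For a fixed value of $\mu(x)$, each term on the right is a translate of $|f|^2$. Grouping the nodes by this value gives
\[
\|\omega^{-1}R_Nf\|_N^2\le C\sum_{\mu\ge\mu_0}\mu^{-2}\|f\|_N^2\le C\mu_0^{-1}\|f\|_N^2 .
\]

For the second claim, suppose first that $t(x)>\sqrt h$. Then $\omega<\sqrt h$ and $\rho=r_N[\ep]$. The bound follows from \eqref{eq:mom} with $a=0$ and $m=2s+2$.

Now let $t(x)\le\sqrt h$. Let $T=(T^0,T^1)$ be the Taylor polynomials of total degree $k$ of $\ep^0,\ep^1$ at $p$. Then $|\ep^l(y)-T^l(y)|\le C|y-p|^s$ on $\R^3$. Consequently,
\[
|\tep-K_h*(\chi_0T^0+\chi_1T^1)|\le CH^s\quad\text{on }X,
\]
and Proposition~\ref{prop:fit} gives
\begin{equation}\label{eq:taylor}
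\|q_x[\tep]-T\|\le CH^s .
\end{equation}
By Lemma~\ref{lem:ker},
\[
\rho(x)=M_x[(\ep^0,\ep^1)-T]+M_x[T-q_x[\tep]] .
\]
Estimates \eqref{eq:mom}, \eqref{eq:Mq} and \eqref{eq:taylor} bound this by $C_m(h^s+H^s)\omega^m$. Since $H\le\mu_0h/\omega$, the choice $m=s+2$ completes the proof.
\end{proof}

We now fix $\mu_0$ so that $C_1\mu_0^{-1/2}\le\Lambda'/2$. Since $\omega\le1$, this gives $\|R_N\|\le\Lambda'/2$.

\begin{theorem}\label{thm:loc}
Let Assumptions A--C hold with $s=k+\beta$ and $k\ge1$. Let $\cC_N=\tC_N-R_N$ with $R_N$ from Definition~\ref{def:loc}. For all large $N$, Algorithm~\ref{alg} has contraction factor at most $\Lambda''/(\Lambda'+\Lambda'')$, and
\[
\|\ep_N-K_h*\ep\|_N\le CN^{-s-1/2},\qquad|\Ceff_N-\Ceff|\le CN^{-s-1}.
\]
If $y\in\Sigma$ and $x$ is a node nearest to $y$, then the two one-sided strains at $y$ are recovered with the error
\[
|q_x^l[\ep_N](y)-\ep^l(y)|\le CN^{1-s},\qquad l=0,1 .
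\]
For a smooth interface, the effective coefficients thus converge at the rate $N^{-k-2}$, where $k$ is arbitrary.
\end{theorem}

\begin{proof}
The contraction factor comes from Proposition~\ref{prop:lam}(iii). Lemmas~\ref{lem:ker} and~\ref{lem:loc} give $\av{|\rho|}_N\le Ch^{s+1}$ and $\|\rho\|_N\le Ch^{s+1/2}$. So $\|e\|_N\le Ch^{s+1/2}$ by \eqref{eq:pri}.

The first term in \eqref{eq:dual} is $O(h^{s+1})$ because $\tep'$ is bounded. By \eqref{eq:mom}, we have $|r_N[\ep']|\le C\omega$. The other two terms are therefore at most
\[
C\|\omega\|_N\big(\|e\|_N+\|\omega^{-1}R_Ne\|_N\big)\le Ch^{1/2}\|e\|_N\le Ch^{s+1}.
\]

For the last estimate, $t(x)\le h$, so $H=\mu_0h$ and $|y-p|\le2h$. At every node, $|e|\le N^{3/2}\|e\|_N\le Ch^{s-1}$. Proposition~\ref{prop:fit} and \eqref{eq:taylor} give $\|q_x[\ep_N]-T\|\le Ch^{s-1}$. It remains to note that $|T^l(y)-\ep^l(y)|\le Ch^s$.
\end{proof}

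\begin{remark}
The correction acts on $O(N^{5/2})$ nodes, each with a stencil of $2(k+1)^3$ points. Its weights are computed from convolutions of $\chi_l$ with the kernels $z^\alpha K_h(z)$, which are again band-limited. They require a fixed number of FFTs and one small linear system per corrected node. Given the geometric data, both the setup and one iteration cost $O(N^3\log N)$ operations, and $O(\log N)$ iterations reach the stated accuracy. The corrected law is in general not symmetric.
\end{remark}

\section{Spectral convergence of the globally corrected scheme}\label{sec:spec}

We finally let the degree grow with $N$. In this section, constants do not depend on $k\ge1$. Define
\[
\cV_k=\big\{\chi_0q^0+\chi_1q^1:\ q^0,q^1\text{ are $\Sym$-valued trigonometric polynomials with }|\xi|_\infty\le k\big\}.
\]
We use a consequence of Lubinsky's Markov--Bernstein inequality on arcs \cite{Lubinsky}. If $g$ is a $1$-periodic trigonometric polynomial of degree at most $k$ and $J$ is an interval with $|J|\le1$, then
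\begin{equation}\label{eq:lub}
\|g'\|_{L^2(J)}\le Ck^2|J|^{-1}\|g\|_{L^2(J)} .
\end{equation}

\begin{proposition}\label{prop:inv}
Under Assumptions A and B, every $v=\chi_0q^0+\chi_1q^1\in\cV_k$ satisfies
\begin{equation}\label{eq:markov}
\|\nabla q^l\|_{L^2(D_l)}\le Ck^2\|q^l\|_{L^2(D_l)},\qquad
\|v\|_{L^\infty(Y)}\le Ck^4\|v\|_{L^2(Y)} .
\end{equation}
There is $C_2$ such that, if $hk^2\le1$, then
\begin{equation}\label{eq:small}
\|K_h*v-v\|_{L^2(Y)}+\|r_N[v]\|_N\le C_2(hk^2)^{1/2}\|v\|_{L^2(Y)} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{eq:markov}.} For $b\in\Z^3\setminus\{0\}$ and $0<a<1$, let $U(a,b)=\{y:y+[0,a]b\subset D_l\}$. The function $\vartheta\mapsto q^l(x+\vartheta b)$ is a $1$-periodic trigonometric polynomial of degree at most $|b|_1k$. Apply \eqref{eq:lub} on each component of $\{\vartheta\in\R/\Z:x+\vartheta b\in D_l\}$ of length at least $a$, and integrate over $x\in Y$. This gives
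\[
\|b\cdot\nabla q^l\|_{L^2(U(a,b))}\le C_{a,b}\,k^2\|q^l\|_{L^2(D_l)} .
\]
Since $\Sigma$ is $C^1$, every point of $\overline{D_l}$ has a neighborhood whose part in $D_l$ lies in $U(a,b)$ for some $a$ and three linearly independent vectors $b$. Compactness gives the first inequality. Applying it twice and using $H^2(D_l)\subset L^\infty(D_l)$ gives the second.

\emph{Step 2: the mass near $\Sigma$.} For $w\in H^1(D_l)$ and $\delta>0$, the standard trace estimate in graph coordinates reads
\[
\int_{D_l\cap\{t\le\delta\}}|w|^2\le C\delta\|w\|_{L^2(D_l)}\|w\|_{H^1(D_l)} .
\]
With Step 1 we obtain
\begin{equation}\label{eq:layer}
\int_{Y\cap\{t\le\delta\}}|v|^2\le C\delta k^2\|v\|_{L^2(Y)}^2 .
\end{equation}

\emph{Step 3: the first term in \eqref{eq:small}.} Let $z\in\R^3$. If $t(y)>|z|$, the segment from $y$ to $y-z$ lies in one phase, and we integrate the gradient along it. Otherwise both endpoints lie in $\{t\le2|z|\}$, and we use \eqref{eq:layer}. Hence
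\[
\|v(\cdot-z)-v\|_{L^2(Y)}^2\le C\big(|z|^2k^4+|z|k^2\big)\|v\|_{L^2(Y)}^2 .
\]
Integration against $K_h(z)$ and Jensen's inequality give the required bound.

\emph{Step 4: the second term.} We have $r_N[v]=\sum_l(\tC_N-\Lambda_l)K_h*(\chi_lv)$. By Proposition~\ref{prop:lam}(ii), $|\tC_N-\Lambda_l|\le CK_h*\chi_{1-l}\le C$. Jensen's inequality yields
\[
|r_N[v]|^2\le C\sum_l(K_h*\chi_{1-l})\;K_h*(\chi_l|v|^2).
\]
Both factors belong to $S_N$, so \eqref{eq:quad} gives
\[
\|r_N[v]\|_N^2\le C\sum_l\iint K_h(z)K_h(z')\int_Y\chi_{1-l}(y+z-z')\chi_l(y)|v(y)|^2\dd y\dd z\dd z' .
\]
The inner integrand vanishes unless $t(y)\le|z-z'|$. By \eqref{eq:layer}, the right-hand side is at most $Chk^2\|v\|_{L^2(Y)}^2$.
\end{proof}

Fix $0<c_0\le1$ with $C_2c_0\le\min\{\frac12,\frac{\Lambda'}4\}$, and take $k=\lfloor c_0\sqrt N\rfloor$. We assume that $N$ is so large that $k\ge1$. By \eqref{eq:quad} and \eqref{eq:small},
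\begin{equation}\label{eq:lower}
\|K_h*v\|_N=\|K_h*v\|_{L^2(Y)}\ge\tfrac12\|v\|_{L^2(Y)}\qquad\text{for }v\in\cV_k .
\end{equation}
We can therefore undo the average within $\cV_k$, as the operator $\cQ_N$ of \cite{YC} does within the trigonometric polynomials.

\begin{definition}\label{def:glob}
For a nodal field $f$, let $\cQ_Nf$ be the minimizer of $\|K_h*v-f\|_N$ over $v\in\cV_k$. The global correction is $R_Nf=r_N[\cQ_Nf]$.
\end{definition}

Let $d_k=\sup_{|E|\le1}\inf_{v\in\cV_k}\|\ep-v\|_{L^\infty(Y)}$.

\begin{lemma}\label{lem:app}
If $\Sigma$ is $C^\infty$, then $d_k\le C_mk^{-m}$ for every $m$. If $\Sigma$ is analytic, then $d_k\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
In the smooth case, truncate the Fourier series of $\ep^0$ and $\ep^1$.

In the analytic case, take $\ep^l$ analytic in a neighborhood of $\overline{D_l}$. We use the cutoff functions of Ehrenpreis. Convolve the indicator of a smaller neighborhood with $j$ mollifiers of radius $c/j$. The resulting function $\phi_j$ equals $1$ on $\overline{D_l}$, is supported in a fixed compact set on which $\ep^l$ is analytic, and satisfies $|\partial^\alpha\phi_j|\le(Cj)^{|\alpha|}$ for $|\alpha|\le j$. Cauchy's estimates and Leibniz's rule give
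\[
|\partial^\alpha(\phi_j\ep^l)|\le C(C_3j)^j\qquad\text{for }|\alpha|=j .
\]
So the Fourier coefficient of $\phi_j\ep^l$ at $\xi\neq0$ is at most $C(C_3j/|\xi|_\infty)^j$. For $j\ge4$, the sum over $|\xi|_\infty>k$ is at most $Ck^3(C_3j/k)^j$. For large $k$, choose $j=\lfloor k/(eC_3)\rfloor$.
\end{proof}

\begin{theorem}\label{thm:spec}
Let Assumptions A and B hold, and let $\cC_N=\tC_N-R_N$ with $R_N$ from Definition~\ref{def:glob}. Then Algorithm~\ref{alg} has contraction factor at most $\Lambda''/(\Lambda'+\Lambda'')$. If $\Sigma$ is analytic, then
\[
|\Ceff_N-\Ceff|+\|\cQ_N\ep_N-\ep\|_{L^\infty(Y)}\le Ce^{-c\sqrt N}.
\]
If $\Sigma$ is $C^\infty$, the left-hand side is at most $C_mN^{-m}$ for every $m$.
\end{theorem}

\begin{proof}
The field $K_h*\cQ_Nf$ is the orthogonal projection of $f$ onto $K_h*\cV_k$. By \eqref{eq:lower}, the map $\cQ_N$ is well defined and linear, and
\[
\|\cQ_Nf\|_{L^2(Y)}\le2\|f\|_N,\qquad\cQ_N(K_h*v)=v\quad\text{for }v\in\cV_k .
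\]
Then \eqref{eq:small} gives $\|R_N\|\le2C_2c_0\le\Lambda'/2$, and Proposition~\ref{prop:lam}(iii) applies.

Choose $v\in\cV_k$ with $\|\ep-v\|_{L^\infty(Y)}\le d_k$, which is possible because $\cV_k$ has finite dimension. For every $w\in L^2(Y;\Sym)$, identity \eqref{eq:quad} gives
\[
\|K_h*w\|_N\le\|w\|_{L^2(Y)},\qquad\|r_N[w]\|_N\le2\Lambda''\|w\|_{L^2(Y)} .
\]
Hence $\ep-\cQ_N\tep=(\ep-v)-\cQ_N(K_h*(\ep-v))$ has $L^2$-norm at most $3d_k$. Since $\rho=r_N[\ep-\cQ_N\tep]$, we get $\|\rho\|_N\le6\Lambda''d_k$. Now \eqref{eq:pri} yields
\[
\|e\|_N+|\Ceff_N-\Ceff|\le Cd_k .
\]
Finally, $\cQ_N\ep_N-v=\cQ_N(e+K_h*(\ep-v))$ lies in $\cV_k$ and has $L^2$-norm at most $Cd_k$. By \eqref{eq:markov},
\[
\|\cQ_N\ep_N-\ep\|_{L^\infty(Y)}\le Ck^4d_k .
\]
Lemma~\ref{lem:app} with $k=\lfloor c_0\sqrt N\rfloor$ finishes the proof.
\end{proof}

\begin{remark}
The rank of $R_N$ is $O(k^3)=O(N^{3/2})$. The map $(q^0,q^1)\mapsto K_h*(\chi_0q^0+\chi_1q^1)$ and its adjoint are discrete convolutions in frequency, and the inverse of the normal matrix has $O(N^3)$ entries. One iteration therefore still costs $O(N^3\log N)$ operations in exact arithmetic. Inverting the normal matrix costs $O(N^{9/2})$ operations, and the monomial basis of $\cV_k$ is ill-conditioned. We make no claim about rounding errors for this variant. The schemes of Sections~\ref{sec:band} and~\ref{sec:local} involve no such matrix.
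\end{remark}

\end{document}
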